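\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionH}{Assumption H}
\newtheorem*{assumptionV}{Assumption V}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\op}{\mathsf}
\newcommand{\normal}{\mathcal N}
\newcommand{\cov}{\mathcal C}
\newcommand{\EK}{{\rm EK}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Law}{Law}

\title{A Short Proof of the Accuracy of the Ensemble Kalman Filter\\ in the Near-Linear Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ensemble Kalman filter replaces Bayesian conditioning by an affine update, which is exact for Gaussian distributions. Calvello, Monmarch\'e, Stuart and Vaes bounded the resulting error for models whose vector fields grow linearly. They showed that the error of the mean field filter is controlled by the distance of the true filter from Gaussian, and they deduced error estimates for near-linear models, both in the mean field limit and for finite ensembles. Their argument needs regularity and decay estimates for forecast densities, and moments of high order. We give a short, self-contained proof of all three theorems, in which each filter is compared with a Gaussian. Under a Gaussian law, a change of Kalman gain is an independent random translation, and conditioning is controlled by a convolution identity. The proof uses none of the Lipschitz assumptions of the original theorems, and allows nonlinear observations in the finite ensemble estimate.
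\end{abstract}

\section{Introduction}

\subsection{Literature Review, Contributions and Outline}

Filtering is the sequential estimation of the law of a hidden state from noisy data. For linear Gaussian models it is solved by the Kalman filter \cite{Kalman}. The ensemble Kalman filter \cite{Evensen} applies the same update to a system of particles, and is routinely used for nonlinear models; see \cite{CRS} for a survey. Its large ensemble limit was identified in \cite{LMT,MCB}. This limit, the mean field filter, is the true filter in the linear Gaussian case, but not in general.

Carrillo, Hoffmann, Stuart and Vaes \cite{CHSV} bounded the discrepancy in a weighted total variation metric, for bounded vector fields. Calvello, Monmarch\'e, Stuart and Vaes \cite{CMSV} extended this stability theorem to vector fields of linear growth, and derived from it two error estimates for near-linear models; an overview is given in \cite{overview}. Recent work takes other directions. The paper \cite{JBHM} proves Wasserstein propagation of chaos for a broad class of ensemble filters, and \cite{HPS} studies long-time accuracy for linear models with non-Gaussian initial law. The proof in \cite{CMSV} is the only one we know of the theorems considered here.

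We give a simpler proof of these theorems. Our contributions are as follows.
\begin{enumerate}
\item Theorem~\ref{thm:stability} is the main stability theorem \cite[Theorem~2.1]{CMSV}. We prove it without assuming that the observation operator is Lipschitz, and for any initial law with finite second moment.
\item Theorem~\ref{thm:meanfield} is the mean field error estimate \cite[Theorem~2.3]{CMSV}, again with no Lipschitz assumption.
\item Theorem~\ref{thm:particle} is the finite particle error estimate \cite[Theorem~2.4]{CMSV}. The dynamics need not be Lipschitz, and the observation operator need only be near-linear.
\end{enumerate}

Three ideas shorten the argument. The first concerns the Kalman update. In \cite{CMSV} two Kalman gains are compared under a non-Gaussian forecast law. This calls for a weighted Lipschitz estimate on its density \cite[Lemma~A.3]{CMSV}, and for moments whose order grows with the dimension. We change the gain under a Gaussian law only, where the change just adds an independent random vector. The second idea concerns conditioning, for which \cite{CMSV} quotes from \cite[Lemma~A.4]{CHSV} an inequality between the $L^\infty$ and $L^1$ distances of two Gaussians. We prove it in a few lines, from the fact that $(2X_1+2X_2-X_3)/3$ has the law of $X_1$ for independent copies $X_i$ of any Gaussian vector. The third idea is to compare each filter of a near-linear model directly with the Kalman filter of the nearby affine model. This removes the need for continuity of the Gaussian projection, for the approximation result \cite[Proposition~2.2]{CMSV}, and for propagation of chaos towards a non-Gaussian limit.

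Several ingredients are borrowed. The operator formalism, the metric, the Gaussian pivot, and the reduction of conditioning to an inequality for pairs of Gaussians come from \cite{CHSV}. The elementary forecast and normalization bounds follow \cite{CHSV,CMSV}. Synchronous coupling with an induction over all $L^p$ norms is the method of \cite{LMT,MCB}; we change only the reference system. Linear forms that preserve the normal law are classical \cite{LL}, although we know of no earlier use of one for this purpose. Beyond basic facts about Gaussians, the only result we quote is the Marcinkiewicz--Zygmund inequality, and only for Theorem~\ref{thm:particle}.

Subsections~\ref{ssec:notation} and~\ref{ssec:filter} fix notation and the filtering problem. Section~\ref{sec:enkf} defines the algorithm and proves the three theorems, and Section~\ref{sec:discussion} closes with some remarks. The five lemmas used along the way are proved in Appendices~\ref{app:gauss} and~\ref{app:stability}.

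\subsection{Notation}
\label{ssec:notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\preccurlyeq$ for the order on symmetric matrices. Probability measures have finite second moments and are identified with their densities when these exist. We write $\mu[f]=\int f\,\dd\mu$, and $\cov(\mu)$ for the covariance of $\mu$. For a law on pairs $(u,y)$, the blocks of the covariance are $\cov^{uu}$, $\cov^{uy}$ and $\cov^{yy}$. The Gaussian with the same mean and covariance as $\mu$ is $\op G\mu$.

On every Euclidean space let $g(x)=1+|x|^2$, and define
\[
d_g(\mu,\nu)=\sup_{|f|\le g}\bigl|\mu[f]-\nu[f]\bigr|.
\]
For densities this equals $\int g\,|\mu-\nu|$. If a Markov operator $\op M$, for instance a pushforward, satisfies $(\op M\delta_x)[g]\le Lg(x)$ for all $x$, then
\begin{equation}
\label{eq:kernel}
\op M\mu[g]\le L\,\mu[g],\qquad d_g(\op M\mu,\op M\nu)\le L\,d_g(\mu,\nu),
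\end{equation}
because $|f|\le g$ implies $|(\op M\delta_x)[f]|\le Lg(x)$.

For $R\ge1$, let $\mathcal P_R$ be the set of laws with $\mu[g]\le R$ and $\cov(\mu)\succcurlyeq R^{-1}I$, and let $\mathcal G_R$ be the set of Gaussians in $\mathcal P_R$. Note that $\op G$ maps $\mathcal P_R$ into $\mathcal G_R$. We often use that every moment of a Gaussian is bounded in terms of its second moment.

\subsection{Filtering Distribution}
\label{ssec:filter}

The state $u_j\in\R^{d_u}$ and the observation $y_j\in\R^{d_y}$ obey
\[
u_{j+1}=\Psi(u_j)+\xi_j,\qquad y_{j+1}=h(u_{j+1})+\eta_{j+1},\qquad 0\le j<J.
\]
Here $\Psi$ and $h$ are measurable, and $u_0\sim\mu_0$, $\xi_j\sim\normal(0,\Sigma)$ and $\eta_{j+1}\sim\normal(0,\Gamma)$ are mutually independent. Fix data $y_1^\dagger,\dots,y_J^\dagger$. The \emph{true filter} $\mu_j$, the law of $u_j$ given the first $j$ data, satisfies
\begin{equation}
\label{eq:true}
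\mu_{j+1}=\op B_j\op Q\op P\mu_j,
\end{equation}
where prediction $\op P$, lifting $\op Q$ and conditioning $\op B_j$ act on densities by
\begin{gather*}
\op P\mu(u)=\int\normal\bigl(\Psi(v),\Sigma\bigr)(u)\,\mu(\dd v),\qquad
\op Q\nu(u,y)=\nu(u)\,\normal\bigl(h(u),\Gamma\bigr)(y),\\
\op B_j\pi(u)=\frac{\pi(u,y_{j+1}^\dagger)}{\int\pi(v,y_{j+1}^\dagger)\,\dd v}.
\end{gather*}
Both $\op P$ and $\op Q$ are Markov operators, with $\op P\delta_v=\normal(\Psi(v),\Sigma)$ and $\op Q\delta_u=\delta_u\otimes\normal(h(u),\Gamma)$.

\section{The Ensemble Kalman Filter}
\label{sec:enkf}

Subsection~\ref{ssec:algorithm} gives the algorithm and the assumptions. Subsection~\ref{ssec:stability} proves the stability theorem. Subsections~\ref{ssec:meanfield} and~\ref{ssec:particle} treat near-linear models, first in the mean field limit and then for finite ensembles.

\subsection{The Algorithm}
\label{ssec:algorithm}

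For a law $\pi$ on $\R^{d_u}\times\R^{d_y}$, define the gain $K_\pi=\cov^{uy}(\pi)\,\cov^{yy}(\pi)^{-1}$, and let $\op T_j\pi$ be the pushforward of $\pi$ under $(u,y)\mapsto u+K_\pi(y_{j+1}^\dagger-y)$. The \emph{mean field ensemble Kalman filter} is
\begin{equation}
\label{eq:meanfield}
\mu_{j+1}^\EK=\op T_j\op Q\op P\mu_j^\EK,\qquad\mu_0^\EK=\mu_0.
\end{equation}
The \emph{finite particle filter} is $\mu_j^{\EK,N}=\frac1N\sum_{i=1}^N\delta_{u_j^{(i)}}$, where
\begin{equation}
\label{eq:particle}
v_{j+1}^{(i)}=\Psi\bigl(u_j^{(i)}\bigr)+\xi_j^{(i)},\qquad
u_{j+1}^{(i)}=v_{j+1}^{(i)}+\widehat K_j\Bigl(y_{j+1}^\dagger-h\bigl(v_{j+1}^{(i)}\bigr)-\eta_{j+1}^{(i)}\Bigr).
\end{equation}
The variables $u_0^{(i)}\sim\mu_0$, $\xi_j^{(i)}\sim\normal(0,\Sigma)$ and $\eta_{j+1}^{(i)}\sim\normal(0,\Gamma)$ are all independent. The gain is $\widehat K_j=\widehat\cov^{uh}(\widehat\cov^{hh}+\Gamma)^{-1}$, where $\widehat\cov$ is the covariance of the empirical measure of the pairs $\bigl(v_{j+1}^{(i)},h(v_{j+1}^{(i)})\bigr)$. To compare two gains we use the identity
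\begin{equation}
\label{eq:gain}
AS^{-1}-A_0S_0^{-1}=\Bigl[(A-A_0)-A_0S_0^{-1}(S-S_0)\Bigr]S^{-1}.
\end{equation}

We work under one of two assumptions.

\begin{assumptionH}
There are positive constants $\kappa_y,\kappa_\Psi,\kappa_h,\sigma,\gamma$ such that:
\begin{itemize}
\item[\rm(H1)] $|y_j^\dagger|\le\kappa_y$ for $1\le j\le J$;
\item[\rm(H2)] $\Sigma\succcurlyeq\sigma I$ and $\Gamma\succcurlyeq\gamma I$;
\item[\rm(H3)] $|\Psi(u)|\le\kappa_\Psi(1+|u|)$ and $|h(u)|\le\kappa_h(1+|u|)$ for all $u$.
\end{itemize}
\end{assumptionH}

\begin{assumptionV}
The law $\mu_0$ is Gaussian, and {\rm(H1)} and {\rm(H2)} hold. There are affine maps $\Psi_0,h_0$ satisfying {\rm(H3)}, and $\varepsilon\in[0,1]$, such that $|\Psi(u)-\Psi_0(u)|\le\varepsilon$ and $|h(u)-h_0(u)|\le\varepsilon$ for all $u$.
\end{assumptionV}

Assumption V implies Assumption H, with $\kappa_\Psi$ and $\kappa_h$ increased by one. We call $\kappa_y,\kappa_\Psi,\kappa_h,\Sigma,\Gamma$ the \emph{model parameters}; they determine the dimensions. Throughout this section, $C$ denotes a constant that may change from line to line and depends only on the model parameters, on $J$, and on an upper bound for $\mu_0[g]$. Any moment of $\mu_0$ of order at least two gives such a bound, so our constants are of the form required in \cite{CMSV}.

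\subsection{Stability Theorem: Mean Field Filter}
\label{ssec:stability}

The first theorem says that the mean field filter is accurate whenever the true joint forecasts of state and observation are nearly Gaussian.

\begin{theorem}[Stability: Mean Field Filter]
\label{thm:stability}
Under Assumption H, the filters \eqref{eq:true} and \eqref{eq:meanfield} satisfy
\[
d_g(\mu_J^\EK,\mu_J)\le C\max_{0\le j<J}d_g(\op Q\op P\mu_j,\op G\op Q\op P\mu_j).
\]
\end{theorem}

The proof uses three facts from Appendix~\ref{app:stability}. In each, $C_R$ depends only on $R$ and the model parameters.
\begin{enumerate}
\item The maps $\op P$ and $\op Q$ are Lipschitz for $d_g$, and $\mu[g]\le R$ implies $\op Q\op P\mu\in\mathcal P_{C_R}$. See Lemma~\ref{lem:forecast}.
\item If $\pi\in\mathcal P_R$ and $\rho\in\mathcal G_R$, then $\op T_j\pi[g]\le C_R$, $\op T_j\rho=\op B_j\rho$, and $d_g(\op T_j\pi,\op T_j\rho)\le C_R\,d_g(\pi,\rho)$. See Lemma~\ref{lem:transport}.
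\item If moreover $\pi=\op Q\op P\mu$, then $\op B_j\pi[g]\le C_R$ and $d_g(\op B_j\pi,\op B_j\rho)\le C_R\,d_g(\pi,\rho)$. See Lemma~\ref{lem:conditioning}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $\pi_j=\op Q\op P\mu_j$ and $\pi_j^\EK=\op Q\op P\mu_j^\EK$. Iterating the moment bounds in the three items gives $R\le C$ such that
\begin{equation}
\label{eq:apriori}
\mu_j[g],\ \mu_j^\EK[g]\le R\quad(0\le j\le J),\qquad\pi_j,\ \pi_j^\EK\in\mathcal P_R\quad(0\le j<J).
\end{equation}
Hence $\rho_j=\op G\pi_j\in\mathcal G_R$. Since $\op T_j\rho_j=\op B_j\rho_j$, items 2 and 3, and then item 1, give
\begin{align*}
d_g(\mu_{j+1}^\EK,\mu_{j+1})
&\le d_g(\op T_j\pi_j^\EK,\op T_j\rho_j)+d_g(\op B_j\rho_j,\op B_j\pi_j)\\
&\le C\,d_g(\pi_j^\EK,\rho_j)+C\,d_g(\rho_j,\pi_j)\\
&\le C\,d_g(\mu_j^\EK,\mu_j)+C\,d_g(\pi_j,\op G\pi_j).
\end{align*}
The theorem follows by induction from $\mu_0^\EK=\mu_0$.
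\end{proof}

\subsection{Error Estimate: Mean Field Filter}
\label{ssec:meanfield}

Items 2 and 3 hold for every $\rho\in\mathcal G_R$, not only for Gaussian projections. Under Assumption V there is a natural choice. Let $\op P_0$ and $\op Q_0$ be the operators of the affine model $(\Psi_0,h_0)$, and define its Kalman filter by
\[
\mu_0^0=\mu_0,\qquad\rho_j=\op Q_0\op P_0\mu_j^0,\qquad\mu_{j+1}^0=\op B_j\rho_j=\op T_j\rho_j.
\]
All these laws are Gaussian. By \eqref{eq:apriori} for the affine model, after enlarging $R$, we have $\mu_j^0[g]\le R$ and $\rho_j\in\mathcal G_R$.

\begin{theorem}[Error Estimate: Mean Field Filter]
\label{thm:meanfield}
Under Assumption V,
\[
d_g(\mu_J^\EK,\mu_J)\le d_g(\mu_J^\EK,\mu_J^0)+d_g(\mu_J,\mu_J^0)\le C\varepsilon.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:translation} on translations of Gaussians, with $g(u,y)\le g(u)g(y)$, gives
\[
d_g(\op P\delta_v,\op P_0\delta_v)\le C\varepsilon\,g(v),\qquad
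d_g(\op Q\delta_u,\op Q_0\delta_u)\le C\varepsilon\,g(u)^2.
\]
Integrate these bounds against the Gaussians $\mu_j^0$ and $\op P_0\mu_j^0$ respectively. As $\op Q$ is Lipschitz,
\[
d_g(\op Q\op P\mu_j^0,\rho_j)\le C\,d_g(\op P\mu_j^0,\op P_0\mu_j^0)+d_g(\op Q\op P_0\mu_j^0,\op Q_0\op P_0\mu_j^0)\le C\varepsilon.
\]
Now let $(\nu_j)$ be either $(\mu_j^\EK)$ or $(\mu_j)$. By \eqref{eq:apriori} we may apply item 2 in the first case and item 3 in the second. In both cases
\[
d_g(\nu_{j+1},\mu_{j+1}^0)\le C\,d_g(\op Q\op P\nu_j,\rho_j)\le C\,d_g(\nu_j,\mu_j^0)+C\varepsilon,
\]
and induction from $\nu_0=\mu_0^0$ completes the proof.
\end{proof}

\subsection{Error Estimate: Finite Particle Filter}
\label{ssec:particle}

The error of the finite ensemble is measured on test functions satisfying
\begin{equation}
\label{eq:test}
|\phi(u)-\phi(v)|\le L_\phi\,|u-v|\,(1+|u|+|v|)\qquad\text{for all }u,v.
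\end{equation}

\begin{theorem}[Error Estimate: Finite Particle Filter]
\label{thm:particle}
Under Assumption V, for every $N\ge1$ and every $\phi\colon\R^{d_u}\to\R$ satisfying \eqref{eq:test},
\[
\Bigl(\E\bigl|\mu_J^{\EK,N}[\phi]-\mu_J[\phi]\bigr|^2\Bigr)^{1/2}\le C\,L_\phi\Bigl(\frac1{\sqrt N}+\varepsilon\Bigr).
\]
\end{theorem}

Put $\delta=N^{-1/2}+\varepsilon\le2$. Write $X=O(a)$ if $\|X\|_{L^p}\le C_p\,a$ for every $p\in[2,\infty)$, where $C_p$ depends only on $p$ and on the quantities allowed in $C$. In particular $C_p$ does not depend on $N$, $\varepsilon$ or the particle index. The proof uses two rules.
\begin{enumerate}
\item[(a)] Averages of $O(a)$ terms are $O(a)$ by Minkowski's inequality, and $O(a)\,O(b)=O(ab)$ by H\"older's inequality.
\item[(b)] Let $\bar X^{(i)}=O(1)$ be i.i.d., let $X^{(i)}=\bar X^{(i)}+O(\delta)$, and let $\phi$ satisfy \eqref{eq:test} with $L_\phi=1$ and $\phi(0)=0$. Then
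\[
\frac1N\sum_{i=1}^N\phi\bigl(X^{(i)}\bigr)=\E\,\phi\bigl(\bar X^{(1)}\bigr)+O(\delta).
\]
Indeed, $\phi(X^{(i)})=\phi(\bar X^{(i)})+O(\delta)$ by (a). It remains to apply the Marcinkiewicz--Zygmund inequality \cite{MZ}: for $p\ge2$ and centered i.i.d.\ real variables $Z_i$, one has $\|N^{-1}\sum_{i=1}^NZ_i\|_{L^p}\le B_pN^{-1/2}\|Z_1\|_{L^p}$, with $B_p$ depending only on $p$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:particle}]
Run the affine model with its exact gains $K_j=K_{\rho_j}$, using the initial particles $\bar u_0^{(i)}=u_0^{(i)}$ and the noises of \eqref{eq:particle}:
\[
\bar v_{j+1}^{(i)}=\Psi_0\bigl(\bar u_j^{(i)}\bigr)+\xi_j^{(i)},\qquad
\bar u_{j+1}^{(i)}=\bar v_{j+1}^{(i)}+K_j\Bigl(y_{j+1}^\dagger-h_0\bigl(\bar v_{j+1}^{(i)}\bigr)-\eta_{j+1}^{(i)}\Bigr).
\]
These particles are i.i.d.\ and Gaussian, and $\bar u_j^{(i)}\sim\mu_j^0$ because $\mu_{j+1}^0=\op T_j\rho_j$. Thus all barred variables are $O(1)$, and $\|K_j\|\le R^2$.

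We show by induction that $u_j^{(i)}=\bar u_j^{(i)}+O(\delta)$. This is trivial for $j=0$. Assume it for $j$, and drop the indices from $v$, $\bar v$ and $\eta$. By (H3) the linear part of $\Psi_0$ has norm at most $\kappa_\Psi$, so $|\Psi(x)-\Psi_0(\bar x)|\le\varepsilon+\kappa_\Psi|x-\bar x|$. The same holds for $h$ and $h_0$, with $\kappa_h$. Therefore
\[
\bigl(v,h(v)\bigr)=\bigl(\bar v,h_0(\bar v)\bigr)+O(\delta).
\]
Apply (b) to the coordinates and to their pairwise products. With (a), this gives $\widehat\cov=\bar\cov+O(\delta)$, where $\bar\cov$ is the covariance of $(\bar v,h_0(\bar v))$. We have $K_j=\bar\cov^{uh}(\bar\cov^{hh}+\Gamma)^{-1}$ and $\|(\widehat\cov^{hh}+\Gamma)^{-1}\|\le1/\gamma$, so \eqref{eq:gain} yields $\widehat K_j=K_j+O(\delta)$. Hence
\[
u_{j+1}^{(i)}-\bar u_{j+1}^{(i)}=(v-\bar v)-\widehat K_j\bigl(h(v)-h_0(\bar v)\bigr)+(\widehat K_j-K_j)\bigl(y_{j+1}^\dagger-h_0(\bar v)-\eta\bigr)=O(\delta),
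\]
which completes the induction.

Finally, we may assume that $\phi(0)=0$ and $L_\phi=1$, so that $|\phi|\le2g$. Rule (b) gives $\mu_J^{\EK,N}[\phi]=\mu_J^0[\phi]+O(\delta)$, and Theorem~\ref{thm:meanfield} gives $|\mu_J^0[\phi]-\mu_J[\phi]|\le C\varepsilon$.
\end{proof}

\section{Discussion and Future Directions}
\label{sec:discussion}

The two mean field theorems come from one fact: conditioning and the Kalman update agree at a Gaussian, and each is Lipschitz at that point along forecast laws. For finite ensembles, coupling to the Kalman filter handles the sampling error and the nonlinearity in a single induction. We mention two limitations.
\begin{enumerate}
\item As in \cite{CMSV}, the constants grow with $J$ and with the dimensions. It would be interesting to combine comparison with the Kalman filter and the contraction estimates of \cite{HPS}, with the aim of obtaining bounds uniform in time.
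\item Theorem~\ref{thm:particle} bounds the distance to the true filter. It does not assert that the particle filter converges to the mean field filter for fixed $\varepsilon>0$. That is a separate question, answered under Lipschitz-type assumptions in \cite{LMT,CMSV,JBHM}.
\end{enumerate}

\appendix

\section{Auxiliary Results on Gaussians}
\label{app:gauss}

\begin{lemma}[Translation]
\label{lem:translation}
Let $R^{-1}I\preccurlyeq S\preccurlyeq RI$. There is $C=C(n,R)$ such that, for all $m,a\in\R^n$,
\[
d_g\bigl(\normal(m+a,S),\normal(m,S)\bigr)\le C\,|a|\,g(a)\,g(m).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $\normal(0,S)$. The distance equals
\[
\int g(x+m)\,|\varphi(x-a)-\varphi(x)|\,\dd x\le|a|\int_0^1\!\!\int g(x+m+ta)\,|\nabla\varphi(x)|\,\dd x\,\dd t.
\]
Now use $g(x+m+ta)\le3g(x)g(m)g(a)$ and $|\nabla\varphi(x)|\le R\,|x|\,\varphi(x)$.
\end{proof}

\begin{lemma}[From $L^1$ to $L^\infty$]
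\label{lem:sup}
Let $p,q$ be Gaussian densities on $\R^n$, both bounded by $A$, and let $a,b\ge0$. Then
\[
\|ap-bq\|_\infty\le\bigl(1+6\,(3/2)^n\bigr)A\,\|ap-bq\|_1.
\]
\end{lemma}

\begin{proof}
The numbers $\frac23,\frac23,-\frac13$ have sum one, and so do their squares. Hence, if $X_1,X_2,X_3$ are independent with density $p$, the Gaussian $\frac23X_1+\frac23X_2-\frac13X_3$ also has density $p$. In other words $p=p_1*p_1*p_2$, where $p_1$ and $p_2$ are the densities of $\frac23X_1$ and $-\frac13X_1$. In the same way $q=q_1*q_1*q_2$, so
\[
p-q=(p_1-q_1)*(p_1+q_1)*q_2+(p_2-q_2)*p_1*p_1.
\]
Dilation gives $\|p_k-q_k\|_1=\|p-q\|_1$ for $k=1,2$, and $p_1,q_1\le(3/2)^nA$. By Young's convolution inequality,
\[
\|p-q\|_\infty\le3\,(3/2)^nA\,\|p-q\|_1.
\]
For general weights, put $\Delta=\|ap-bq\|_1$ and write $ap-bq=a(p-q)+(a-b)q$. Integration shows that $|a-b|\le\Delta$, and hence $a\|p-q\|_1\le2\Delta$. Thus $\|ap-bq\|_\infty\le6\,(3/2)^nA\Delta+A\Delta$.
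\end{proof}

\section{Technical Results for Theorem~\ref{thm:stability}}
\label{app:stability}

In this appendix Assumption H holds and $z=y_{j+1}^\dagger$. The positive constants $C$ and $c$ depend only on $R$ and the model parameters.

\begin{lemma}[Forecast]
\label{lem:forecast}
The maps $\op P$ and $\op Q$ are Lipschitz for $d_g$, with constants depending only on the model parameters. If $\mu[g]\le R$, then $\op Q\op P\mu\in\mathcal P_C$.
\end{lemma}

\begin{proof}
We have $(\op P\delta_v)[g]=1+|\Psi(v)|^2+\tr\Sigma$ and $(\op Q\delta_u)[g]=g(u)+|h(u)|^2+\tr\Gamma$. By (H3), the bounds \eqref{eq:kernel} apply. They give the Lipschitz property and $\op Q\op P\mu[g]\le C$.

For the covariance, let $u=\Psi(v)+\xi$ and $y=h(u)+\eta$, with $v\sim\mu$ and independent noises $\xi,\eta$. Write $\sd$ for standard deviation, and put $s=\sd(a\cdot u+b\cdot y)$. Since $\eta$ is independent of $u$, we have $\sqrt\gamma\,|b|\le s$. Since $\xi$ is independent of $v$,
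\[
\sqrt\sigma\,|a|\le\sd(a\cdot u)\le s+\sd(b\cdot y)\le s+C|b|\le Cs.
\]
So $|a|^2+|b|^2\le Cs^2$, which is the required lower bound.
\end{proof}

\begin{lemma}[Transport]
\label{lem:transport}
Let $\pi\in\mathcal P_R$ and $\rho\in\mathcal G_R$ be laws on $\R^{d_u}\times\R^{d_y}$. Then $\op T_j\pi[g]\le C$, $\op T_j\rho=\op B_j\rho\in\mathcal G_C$, and
\[
d_g(\op T_j\pi,\op T_j\rho)\le C\,d_g(\pi,\rho).
\]
\end{lemma}

\begin{proof}
Both gains have norm at most $R^2$. So the map $F(u,y)=u+K_\pi(z-y)$ satisfies $g\circ F\le Cg$, and \eqref{eq:kernel} gives
\begin{equation}
\label{eq:samegain}
\op T_j\pi[g]\le C,\qquad d_g(\op T_j\pi,F_\sharp\rho)\le C\,d_g(\pi,\rho).
\end{equation}
First and second moments are integrals of functions bounded by $g$, so $\|\cov(\pi)-\cov(\rho)\|\le C\,d_g(\pi,\rho)$. By \eqref{eq:gain}, it follows that $\|K_\pi-K_\rho\|\le C\,d_g(\pi,\rho)$.

Let $(U,Y)\sim\rho$ and $W=U+K_\rho(z-Y)\sim\op T_j\rho$. The pair $(W,Y)$ is Gaussian and uncorrelated, hence independent. Since $U=W-K_\rho(z-Y)$, the law of $U$ given $Y=z$ is that of $W$; that is, $\op B_j\rho=\op T_j\rho$. This law is in $\mathcal G_C$, because $\E\,g(W)\le C$ and $a\cdot W$ has variance at least $(|a|^2+|K_\rho^{\mathsf T}a|^2)/R$.

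Finally $F(U,Y)=W+D$, where $D=(K_\pi-K_\rho)(z-Y)$ is independent of $W$. Conditioning on $D$ and applying Lemma~\ref{lem:translation},
\[
d_g(F_\sharp\rho,\op T_j\rho)=d_g\bigl(\Law(W+D),\Law(W)\bigr)\le C\,\E\bigl[|D|\,g(D)\bigr]\le C\,\|K_\pi-K_\rho\|.
\]
The last step uses the bound on the gains and the third moment of the Gaussian $Y$. Together with \eqref{eq:samegain}, this proves the lemma.
\end{proof}

\begin{lemma}[Conditioning]
\label{lem:conditioning}
Let $\pi=\op Q\op P\mu\in\mathcal P_R$, and let $\rho\in\mathcal G_R$ be a law on $\R^{d_u}\times\R^{d_y}$. Then $\op B_j\pi[g]\le C$ and
\[
d_g(\op B_j\pi,\op B_j\rho)\le C\,d_g(\pi,\rho).
\]
\end{lemma}

\begin{proof}
Put $Z_\pi=\int\pi(u,z)\,\dd u$ and $Z_\rho=\int\rho(u,z)\,\dd u$. The $u$-marginal of $\pi$ is $\op P\mu$, so $\op P\mu[g]\le R$. Jensen's inequality gives
\[
Z_\pi\ge c\,\exp\Bigl(-\tfrac1{2\gamma}\,\op P\mu\bigl[|z-h|^2\bigr]\Bigr)\ge c.
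\]
As $\pi(u,z)\le C\,\op P\mu(u)$, we obtain $\op B_j\pi[g]\le C$.

For fixed $u$, the functions $\pi(u,\cdot)$ and $\rho(u,\cdot)$ are multiples of Gaussian densities. Their precision matrices are $\Gamma^{-1}$ and the $yy$-block of $\cov(\rho)^{-1}\preccurlyeq RI$, so both densities are bounded by $C$. Applying Lemma~\ref{lem:sup} for each $u$,
\[
\Delta:=\int g(u)\,|\pi(u,z)-\rho(u,z)|\,\dd u\le C\iint g(u)\,|\pi(u,y)-\rho(u,y)|\,\dd y\,\dd u\le C\,d_g(\pi,\rho).
\]
Now $|Z_\pi-Z_\rho|\le\Delta$, and
\[
\op B_j\pi-\op B_j\rho=\frac{\pi(\cdot,z)-\rho(\cdot,z)}{Z_\pi}+\frac{Z_\rho-Z_\pi}{Z_\pi}\,\op B_j\rho.
\]
Since $\op B_j\rho[g]\le C$ by Lemma~\ref{lem:transport}, we conclude that $d_g(\op B_j\pi,\op B_j\rho)\le C\Delta\le C\,d_g(\pi,\rho)$.
\end{proof}

\end{document}
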